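\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Hidden-Index Quasi-Instrumental Variable Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invalid instrument is usually repaired by restricting the form of its invalidity. We show that restricting the dimension can be enough. We study a binary treatment and a continuous vector instrument that is valid only after conditioning on an \emph{unknown} nonlinear function of itself, of lower dimension $k$. Through this hidden index the instrument may violate both exclusion and independence, and may interact arbitrarily with the treatment and the unmeasured confounders. The latent propensity score is assumed to have finite rank $r$, which includes the multiplicative and additive treatment models as cases of rank two. For an outcome with $J$ categories, we prove that the valid variation in the instrument is generically identified if $k+r<2J$, and that this threshold is sharp. In rank two this identifies the effect on the treated under multiplicative selection and the average effect under additive selection. We also give criteria that can be checked on the observed law. For a scalar index and rank two, identification can fail only where the conditional laws lie on a plane or a quadric. Finally, for rank two we construct a root-$n$ consistent, asymptotically normal estimator that requires no knowledge of the index.
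\end{abstract}

\section{Introduction}
Instrumental variable (IV) methods address unmeasured confounding by using variation in treatment that is otherwise unrelated to the outcome. What a valid instrument identifies depends on how heterogeneity is restricted. \citet{robins} obtained the average treatment effect on the treated (ATT) by restricting the outcome model. Restricting treatment selection gives the complier effect under monotonicity \citep{air}, the average treatment effect (ATE) under an additive model \citep{wang}, and the ATT under a multiplicative model \citep{hernan,miv}. All of these results need the instrument to be independent of the confounders and excluded from the outcome model.

Many methods weaken these two requirements. Some assume that enough of several candidate instruments are valid \citep{kang,guo18,liguo,sun}. Others use heteroscedasticity \citep{lewbel}, or a first stage that is more nonlinear than the direct effect \citep{tsci,pan}. \citet{chencui} project out a given function space that contains the violation. \citet{huang} recover a latent valid component of the instrument from data on several environments.

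Our starting point is the multiplicative quasi-instrumental variable (MQIV) model of \citet{mqiv}. Those authors identify the ATT under unrestricted treatment effect heterogeneity when the instrument has a direct effect. They assume that the instrument is independent of the confounders, that selection is multiplicative, and that the direct effect is additive and modified by neither the treatment nor the confounders. They ask whether binary, count and survival outcomes can be handled with suitable links, and they propose spatial location as a quasi-instrument. Behind these questions lies a broader one. Can the data reveal which part of an instrument is valid when nothing is known about the form of its invalidity?

In this paper we show that they can, provided that the instrument has more dimensions than the violation and the first stage has finite rank. We assume that a vector instrument $Z$ is valid given an unknown function $w(Z)$. For example, $Z$ may be location and $w$ an unmeasured spatial factor. Means alone cannot determine $w$, since for every constant $c$ the regression of $Y-cA$ on $Z$ is itself a scalar index that explains the mean outcome with treatment effect $c$. We therefore use the joint law of treatment and outcome. Along a level set of $w$ this law stays in a low-dimensional affine space, and identification becomes a question about the uniqueness of the rulings of a surface.

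We obtain a sharp threshold for generic identification (Theorem~\ref{th:1}), observable criteria that need no genericity (Theorem~\ref{th:2}), and a root-$n$ estimator (Theorem~\ref{th:3}). The results use a single population, and they need no valid coordinate of $Z$, no known space of violations and no link function.

\section{Framework and Identification}
\subsection{Causal Structure and Notation}
The data are $n$ independent copies of $O=(Y,A,Z)$. The treatment $A$ is binary, and $Z$ has a positive density on an open set $\mc Z\subseteq\R^d$. Measured covariates are held fixed. Let $Y^a$ be the outcome when $A$ is set to $a$ and $Z$ keeps its natural value, so that $Y=Y^A$. Let $U$ collect the unmeasured confounders. Write $\mu(z)$ for the law of $(A,Y)$ given $Z=z$, and put
\[
p(z)=\Pr(A=1\mid Z=z),\qquad e(z)=E(Y\mid Z=z),\qquad \pi(z,u)=\Pr(A=1\mid Z=z,U=u).
\]
We assume $0<\pi<1$. Whenever means appear, $Y$ is bounded or has been replaced by a bounded transformation. Conditional statements are understood to hold at every $z$.

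Fix integers $1\le k<d$ and $r\ge2$. \emph{Smooth} means $r$ times continuously differentiable, and $z\mapsto\int f\,\dd\mu(z)$ is assumed smooth for every bounded $f$. An \emph{index} is a smooth map $w:\mc Z\to\R^{k'}$, with $0\le k'\le k$, whose derivative $\dd w$ has rank $k'$ everywhere. We assume that some unknown index $W=w(Z)$ satisfies the following conditions.

\begin{assumption}[Hidden Index]\label{a:1} $(U,Y^0,Y^1)\indep Z\mid W$.\end{assumption}
\begin{assumption}[Latent Exchangeability]\label{a:2} $A\indep Y^a\mid Z,U$ for $a=0,1$.\end{assumption}
\begin{assumption}[Finite Rank]\label{a:3} $\pi(z,u)=\sum_{j=1}^r g_j(z)\,h_j\{u,w(z)\}$ for unknown functions $g_j,h_j$ with $\sum_jg_j=1$.\end{assumption}
\begin{assumption}[Relevance]\label{a:4} For almost every $z$, $\dd p(z)$ does not vanish on $\ker\dd w(z)$.\end{assumption}

A \emph{specification} consists of an index, a law of $(U,Y^0,Y^1)$ given $W$, and a latent propensity score $\pi$ satisfying these assumptions. The model $\mc M(k,r)$ is the set of all specifications. Two specifications are \emph{equivalent} if they give the same $\mu$. The vectors in $\ker\dd w(z)$ are the \emph{valid directions} at $z$.

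\subsection{The Hidden Index \& Data-Generating Mechanisms}
Assumption~\ref{a:1} leaves the law of $Y^a$ given $(U,W)$ unrestricted, so the direct effect can vary freely with $a$ and $U$. It also lets the law of $U$ depend on $W$, so the instrument can be confounded. Every coordinate of $Z$ may be invalid.

Assumption~\ref{a:3} holds whenever $Z$ acts on treatment, given $W$, through a hidden mechanism with $r$ states that is independent of $U$ given $Z$. Then $g_j(z)$ is the probability of state $j$, and $h_j$ is the probability of treatment in that state. The ``AND-gate'' mechanism of \citet{mqiv} has two states, one of which rules out treatment. The assumption also holds, with $r=c+1$, for a completely arbitrary first stage when $U$ has $c$ classes.

Assumptions~\ref{a:1} and \ref{a:2} give
\begin{equation}\label{eq:mu}
\begin{aligned}
\mu(z)(1,\dd y)&=E\{\pi(z,U)\,\mathbb I(Y^1\in\dd y)\mid W=w(z)\},\\
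\mu(z)(0,\dd y)&=E[\{1-\pi(z,U)\}\,\mathbb I(Y^0\in\dd y)\mid W=w(z)].
\end{aligned}
\end{equation}
On a level set of $w$, the law $\mu(z)$ is thus an affine function of $\pi(z,\cdot)$. By Assumption~\ref{a:3},
\begin{equation}\label{eq:flat}
\text{on each level set of $w$, the laws $\mu(z)$ lie in an affine space of dimension at most $r-1$.}
\end{equation}
For $z,z'$ in one level set with $p(z)\ne p(z')$, \eqref{eq:mu} also gives
\begin{equation}\label{eq:wald}
\frac{e(z)-e(z')}{p(z)-p(z')}=\frac{E[(Y^1-Y^0)\{\pi(z,U)-\pi(z',U)\}\mid W=w(z)]}{E\{\pi(z,U)-\pi(z',U)\mid W=w(z)\}}.
\end{equation}
Once the valid directions are known, the usual theory of valid instruments applies along them. Under monotonicity, for instance, \eqref{eq:wald} is a complier effect.

When $r=2$, each level set is mapped into a line, and \eqref{eq:wald} does not depend on the pair of points. Its value is
\begin{equation}\label{eq:tau}
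\tau(z)=\frac{\dd e(z)\,\xi}{\dd p(z)\,\xi}\qquad\text{for any valid direction $\xi$ with $\dd p(z)\,\xi\ne0$.}
\end{equation}
Two rank-two models are of particular interest.
\begin{itemize}
\item \emph{Multiplicative:} $\pi=g(z)h\{u,w(z)\}$. Then $\tau(z)=E(Y^1-Y^0\mid A=1,Z=z)$, and the ATT is $E\{\tau(Z)\mid A=1\}$.
\item \emph{Additive:} $\pi=g(z)+h\{u,w(z)\}$. Then $\tau(z)=E(Y^1-Y^0\mid Z=z)$, and the ATE is $E\{\tau(Z)\}$.
\end{itemize}
Replacing $Y$ by $\mathbb I(Y\le y)$ gives the corresponding effects on distribution functions.

\subsection{Comparison with Related IV Models}
\noindent\textbf{The MQIV model.} A stable direct effect that shifts the outcome by $\beta_Z(Z)$ corresponds to $w=\beta_Z$. We drop additivity, stability and the independence of $Z$ and $U$, and we replace multiplicative selection by finite rank. In exchange we need a continuous instrument with $d>k$, and Assumption~\ref{a:1} concerns distributions and not only means. The theorem of \citet{mqiv} for a binary instrument is therefore not a special case of ours.

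\medskip\noindent\textbf{Projected and learned instruments.} If $w$ were known, the functions of $W$ could serve as the space that \citet{chencui} project out. Here that space has to be identified. \citet{huang} also treat the instrument as an unknown mixture of valid and invalid components. They separate the two by requiring independent components, of which only the invalid one changes across environments. We need neither independence of the components nor a second environment.

\medskip\noindent\textbf{Matching and rank restrictions.} \citet{vy} use outcome regressions to match values of an unknown index, given an excluded instrument. Theorem~\ref{th:2}(4) is in the same spirit. Rank constraints have been used to find instruments in linear models \citep{silva}. The affine structure \eqref{eq:flat} is familiar from finite mixtures with a known excluded variable \citep{hks}.

\subsection{The Identification Results}
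Some laws cannot be resolved, as the linear model shows (Section~\ref{sec:ex}). Our first theorem determines when such laws are exceptional. We formalize ``exceptional'' by polynomial perturbations, following \citet{syc}.

Let $Y$ take $J\ge2$ values. Fix any specification in $\mc M(k,r)$ with $w$ bounded and $\Pr(Y^a=y\mid U,W)$ bounded away from zero. Let $\Theta$ be the finite-dimensional space of pairs $\theta=(\theta_0,\theta_1)$, where $\theta_a$ is a polynomial map of $W$, of degree at most $4J(k+1)+1$, into $\{v\in\R^J:\sum_yv_y=0\}$. For $\theta$ near zero, let $S_\theta$ be the specification obtained by adding $\theta_a(W)$ to the probability vector of $Y^a$ given $(U,W)$. Denote its observed law by $\mu_\theta$. Only the direct effect changes. The index, the confounders and the first stage stay fixed, so a multiplicative specification remains multiplicative.

\begin{theorem}\label{th:1}
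The following hold for Lebesgue almost every $\theta$ near zero.

\noindent\textbf{(1)} Suppose $k+r<2J$. The index $w'$ of any specification in $\mc M(k,r)$ equivalent to $S_\theta$ satisfies
\[
\ker\dd w'(z)\subseteq\ker\dd w(z)\qquad\text{for all }z.
\]
Hence the valid directions of $S_\theta$ are identified, as the union of those of all specifications that fit the data. If $r=2$, then $\tau$ is identified almost everywhere. So are the ATT under multiplicative selection and the ATE under additive selection.

\noindent\textbf{(2)} Suppose $k+r\ge2J$ and $w$ has dimension $k$. For almost every $z_0$, \emph{every} $\xi$ with $\dd p(z_0)\xi\ne0$ is a valid direction at $z_0$ of some specification in $\mc M(k,r)$ that reproduces $\mu_\theta$ near $z_0$.

\noindent\textbf{(3)} Suppose in part (2) that $r=2$. There is an open set of full measure on which, for \emph{every} positive probability vector $G$, a multiplicative specification in $\mc M(k,2)$ reproduces $\mu_\theta$ and has $\Pr(Y^0=y\mid A=1,Z)=G(y)$.
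\end{theorem}

The competitors in part (1) range over the whole nonparametric model. Thus, below the threshold, any direction that the data allow to be valid is in fact valid. Part (3) shows how abrupt the transition is: at the threshold the data say nothing about the counterfactual law of the treated.

A binary outcome supports a scalar index with rank two, and three categories support $k+r\le5$. A continuous outcome can be cut into any number of bins, and equivalent specifications stay equivalent after binning. For such outcomes the threshold places no limit on $k$ or $r$.

The next theorem replaces genericity by conditions on the observed law. The outcome may be of any type.

\begin{theorem}\label{th:2}
Let $\mu$ be generated by a specification in $\mc M(k,r)$. Under any one of conditions (1)--(3), all equivalent specifications in $\mc M(k,r)$ have the same valid directions.

\noindent\textbf{(1)} $k=1$, and on every nonempty open set the laws $\mu(z)$ span a linear space of dimension greater than $r^2$.

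\noindent\textbf{(2)} $k=1$ and $r=2$, and on no nonempty open set do the laws $\mu(z)$ lie in a plane, or on a quadric surface in a three-dimensional affine space.

\noindent\textbf{(3)} For a dense set of $z$, the partial derivatives of $\mu$ of orders $0,\dots,r$ satisfy exactly one linear relation $\sum_\gamma c_\gamma\partial^\gamma\mu(z)=0$, up to scale. In this case the top-degree part of the polynomial $\sum_\gamma c_\gamma x^\gamma$ is a multiple of a power of $\xi^\top x$, and $\xi$ spans the valid directions at $z$.

\noindent\textbf{(4)} Suppose that, for some bounded $\R^k$-valued $f$, the derivative of $E\{f(Y)\mid A=1,Z=z\}$ has rank $k$ at $z$. Then its kernel is the set of valid directions at $z$ of every multiplicative specification in $\mc M(k,2)$ that generates $\mu$.
\end{theorem}

For a binary outcome, condition (2) says that the ten pairwise products of the four cell probabilities are linearly independent on every open set. Its proof adapts the classical argument that doubly ruled surfaces are planes or quadrics \citep{hcv}. Condition (3) gives the valid direction explicitly for every $k$ and $r$. It applies when $d=k+1$, which can be arranged locally by conditioning on surplus coordinates of $Z$.

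Part (4) yields a closed form. Let $d=2$ and $e_1(z)=E(Y\mid A=1,Z=z)$. Under multiplicative selection, for almost every $z$ with $\nabla e_1(z)\ne0$,
\begin{equation}\label{eq:jac}
E(Y^1-Y^0\mid A=1,Z=z)=\frac{\det\{\nabla e(z),\nabla e_1(z)\}}{\det\{\nabla p(z),\nabla e_1(z)\}}.
\end{equation}
In the MQIV model, $e-e_1$ is affine in $p$ with slope equal to the ATT, and \eqref{eq:jac} then agrees with the modified Wald ratio of \citet{mqiv}.

\section{A Root-$n$ Estimator}
\subsection{The Estimator}
Let $r=2$ and $d=k+1$, and let $w$ have dimension $k$. Choose a bounded vector $B=B(A,Y)\in\R^q$ whose first coordinate is $Y$. Put $V=(A,B)$ and $m(z)=E(V\mid Z=z)$. By \eqref{eq:flat}, wherever relevance holds,
\[
m(z)=\big(p(z),\ \alpha\{w(z)\}+p(z)\beta\{w(z)\}\big)
\]
for unknown functions $\alpha,\beta$, and $\tau(z)$ is the first coordinate of $\beta\{w(z)\}$. Let $\omega\ge0$ be a known bounded weight with compact support $K$ and $E\{\omega(Z)\}>0$. The target is
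\[
\psi=E\{\omega(Z)A\tau(Z)\}/E\{\omega(Z)A\}.
\]
Under multiplicative selection this is the ATT in the $\omega$-weighted population. Fix a compact set $K_1\subset\mc Z$ with $K$ in its interior, a compact set $\mc B\subset\R^q$, and $\eta>0$. We use cross-fitting \citep{dml} with a fixed number of equal folds.

\medskip\noindent(\emph{Step 1: Regression.}) Compute the Nadaraya--Watson estimator $\hat m$ of $m$ from the training folds.

\medskip\noindent(\emph{Step 2: Fitting a line to the surface.}) For $z\in K$, let $\hat b(z)$ be a measurable minimizer over $b\in\mc B$ of
\[
\hat Q_z(b)=\int_{-\eta}^{\eta}\dist^2\{\hat m(z)+t(1,b),\ \hat m(K_1)\}\,\dd t,
\]
and let $\hat\tau(z)$ be its first coordinate.

\medskip\noindent(\emph{Step 3: Averaging.}) Put $\hat\psi=\sum_i\omega(Z_i)A_i\hat\tau(Z_i)/\sum_i\omega(Z_i)A_i$, where $\hat\tau(Z_i)$ is computed without the fold of observation $i$.

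\subsection{Asymptotic Theory}
\begin{assumption}[Regularity]\label{a:5}
Near $K_1$, the function $m$ and the density $f_Z$ of $Z$ have $s>3d/2+1$ continuous derivatives. On $K_1$, relevance holds everywhere and $m$ is one-to-one. For $z\in K$, $\beta\{w(z)\}$ is interior to $\mc B$, and for $|t|\le\eta$ there is a point $z_t$ interior to $K_1$ with $w(z_t)=w(z)$ and $p(z_t)=p(z)+t$.
\end{assumption}
\begin{assumption}[Unique, Nondegenerate Rulings]\label{a:6}
(a) For $z\in K$, the only $b\in\mc B$ with $m(z)+t(1,b)\in m(K_1)$ for all $|t|\le\eta$ is $\beta\{w(z)\}$. (b) The $q\times2k$ matrix $(\dd\alpha,\dd\beta)$ has rank $2k$ on $w(K_1)$.
\end{assumption}
The points $z_t$ exist for all small $\eta$, by relevance. Assumption~\ref{a:6}(a) is the identification condition. Given the other assumptions, Step~1 of Appendix~\ref{ap:1} shows that it holds for almost every $\theta$ when $k+2<2J$ and $m$ determines $\mu$. For $k=1$, Assumption~\ref{a:6}(b) says that the ruled surface is not developable.

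Let $\Pi(z)$ be the orthogonal projection onto the orthogonal complement of the range of $\dd m(z)$. Let $\iota:\R^q\to\R^{1+q}$ be the map $v\mapsto(0,v)$, and define
\[
I(z)=\int_{-\eta}^{\eta}t^2\,\iota^\top\Pi(z_t)\,\iota\,\dd t,\qquad
\Lambda(z,t)^\top=\text{the first row of }\ t\,I(z)^{-1}\iota^\top\Pi(z_t).
\]

\begin{theorem}\label{th:3}
Suppose Assumptions~\ref{a:1}--\ref{a:6} hold. Use a compactly supported, twice continuously differentiable kernel of order $s$, with bandwidth $h_n=n^{-a}$ and $1/(2s)<a<1/(3d+2)$. Then $I(z)$ is invertible on $K$, and there is a bounded, compactly supported function $H$ such that, for all bounded $\Delta$,
\begin{equation}\label{eq:H}
E\{H(Z)^\top\Delta(Z)\}=E\Big[\omega(Z)p(Z)\int_{-\eta}^{\eta}\Lambda(Z,t)^\top\{\Delta(Z_t)-\Delta(Z)\}\,\dd t\Big].
\end{equation}
Moreover,
\[
\sqrt n(\hat\psi-\psi)=\frac1{\sqrt n}\sum_{i=1}^n\varphi(O_i)+o_P(1),\qquad
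\varphi(O)=\frac{\omega(Z)A\{\tau(Z)-\psi\}+H(Z)^\top\{V-m(Z)\}}{E\{\omega(Z)A\}},
\]
so that $\sqrt n(\hat\psi-\psi)$ converges in distribution to $N(0,\sigma^2)$ with $\sigma^2=E\{\varphi(O)^2\}$.
\end{theorem}

When $\sigma^2>0$, one can compute $\hat\psi$ on a fixed number of disjoint subsamples of equal size and form the Student $t$ interval \citep{im}. This interval is asymptotically valid and does not require an estimate of $H$.

\section{Examples}\label{sec:ex}
\noindent\textbf{Binary and survival outcomes with a spatial instrument.} Let $Z\in\R^2$ be location, let $U\indep Z$, and let $\pi=g(z)h(u)$. Suppose that
\[
\operatorname{logit}\Pr(Y^a=1\mid U,Z)=\beta_U(U)+\beta_A(U)\,a+\beta_Z(U,a)\,w(Z),
\]
with $\beta_Z$ positive and bounded. Then $e_1$ is a function of $w$ with positive derivative. Formula \eqref{eq:jac} therefore gives the conditional ATT wherever $\nabla g$ and $\nabla w$ are not parallel, and it does not involve the link. With $B=(Y,AY)$, the determinant in Assumption~\ref{a:6}(b) is the product of the derivatives in $W$ of $E(Y^0\mid W)$ and $E(Y^1\mid A=1,W)$, which is positive. The identification argument also applies to $\mathbb I(Y>y)$ under a proportional hazards or accelerated failure time model for an uncensored survival time.

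\medskip\noindent\textbf{Counts with any finite-rank first stage.} Let $k=1$ and $U\indep Z$. Let $Y^0$ given $(U,Z)$ be Poisson with mean $\lambda(U)\exp(W)$, where $\lambda$ is positive and bounded. The $j$th factorial moment of the measure $\mu(z)(0,\cdot)$ is
\[
\exp\{jw(z)\}\,E[\{1-\pi(z,U)\}\lambda(U)^j].
\]
Its $j$th root tends to $\exp\{w(z)\}\operatorname{ess\,sup}\lambda$. Laws with distinct values of $w$ have distinct growth rates and are therefore linearly independent. So Theorem~\ref{th:2}(1) applies for every $r$, and the rank need not be known.

\medskip\noindent\textbf{A vector index.} Suppose that in some local coordinates $\mu=\sum_{j=1}^rg_j(t)\nu_j(w)$, with $t$ scalar. Suppose also that the $g_j$ have nonzero Wronskian, and that the derivatives of the $\nu_j$ of orders $0,\dots,r$ are linearly independent. A relation as in Theorem~\ref{th:2}(3) then splits into one relation among the derivatives of $(g_1,\dots,g_r)$ for each multi-index in $w$. By the Wronskian condition only the zero multi-index admits a nontrivial relation, and that relation is unique. So the criterion holds.

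\medskip\noindent\textbf{The exceptions are real.} Let $Y$ be binary. If $\mu(z)$ is an affine function of rank two of $z\in\R^2$, the laws fill a piece of a plane, which has infinitely many rulings. If the $A$--$Y$ odds ratio is a constant other than one, the laws lie on a doubly ruled quadric \citep{fg}. By Lemma~\ref{le:1} below, each ruling along which $p$ varies is locally generated by a specification. The bound $r^2$ is sharp for the same reason. When $2J\ge r^2$, the family $\mu(z)=\sum_{i,j\le r}g_i(z_1)g'_j(z_2)\nu_{ij}$, with each set of weights summing to one, can span $r^2$ dimensions while both $z_1$ and $z_2$ serve as the index.

\section{Discussion}
The identifying power of the multiplicative model extends to every first stage of finite rank. Finite rank forces the observed law to be flat along valid directions, and below the threshold $k+r=2J$ flatness generically occurs nowhere else. For a vector instrument this answers the question of \citet{mqiv} about other outcome types, and it also removes the need for independence and for multiplicative selection.

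The results have limits. The instrument must vary in more dimensions than the violation, and the data cannot rule out a violation of full dimension. A logistic or probit first stage with a continuous confounder typically has infinite rank and is not covered. For $r>2$, the converse in Theorem~\ref{th:1} is local, and instrumental inequalities may still give information globally. Theorem~\ref{th:3} concerns rank two and a fixed nondegenerate law. It does not claim efficiency, or uniformity near the exceptional surfaces, and we have not studied finite-sample performance. Inference that remains valid near those surfaces is a natural next problem.

\begin{thebibliography}{99}\small
\bibitem[Angrist et al.(1996)]{air} Angrist, J. D., Imbens, G. W., and Rubin, D. B. (1996). Identification of causal effects using instrumental variables. \emph{J. Amer. Statist. Assoc.} 91, 444--455.
\bibitem[Chen and Cui(2026)]{chencui} Chen, S. and Cui, Y. (2026). Estimating average treatment effects with projected instrumental variables. arXiv:2611.00705.
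\bibitem[Chernozhukov et al.(2018)]{dml} Chernozhukov, V., et al. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.
\bibitem[Fienberg and Gilbert(1970)]{fg} Fienberg, S. E. and Gilbert, J. P. (1970). The geometry of a two by two contingency table. \emph{J. Amer. Statist. Assoc.} 65, 694--701.
\bibitem[Guo et al.(2018)]{guo18} Guo, Z., Kang, H., Cai, T. T., and Small, D. S. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{J. R. Stat. Soc. B} 80, 793--815.
\bibitem[Guo et al.(2022)]{tsci} Guo, Z., Zheng, M., and B\"uhlmann, P. (2022). Robustness against weak or invalid instruments: exploring nonlinear treatment models with machine learning. arXiv:2203.12808.
\bibitem[Henry et al.(2014)]{hks} Henry, M., Kitamura, Y., and Salani\'e, B. (2014). Partial identification of finite mixtures in econometric models. \emph{Quant. Econ.} 5, 123--144.
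\bibitem[Hern\'an and Robins(2006)]{hernan} Hern\'an, M. A. and Robins, J. M. (2006). Instruments for causal inference: an epidemiologist's dream? \emph{Epidemiology} 17, 360--372.
\bibitem[Hilbert and Cohn-Vossen(1952)]{hcv} Hilbert, D. and Cohn-Vossen, S. (1952). \emph{Geometry and the Imagination}. Chelsea.
\bibitem[Huang et al.(2026)]{huang} Huang, S., Robinson, M., and Locatello, F. (2026). Addressing instrument-outcome confounding in Mendelian randomization through representation learning. arXiv:2602.19782.
\bibitem[Ibragimov and M\"uller(2010)]{im} Ibragimov, R. and M\"uller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28, 453--468.
\bibitem[Kang et al.(2016)]{kang} Kang, H., Zhang, A., Cai, T. T., and Small, D. S. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{J. Amer. Statist. Assoc.} 111, 132--144.
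\bibitem[Lewbel(2012)]{lewbel} Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{J. Bus. Econom. Statist.} 30, 67--80.
\bibitem[Li and Guo(2020)]{liguo} Li, S. and Guo, Z. (2020). Causal inference for nonlinear outcome models with possibly invalid instrumental variables. arXiv:2010.09922.
\bibitem[Liu et al.(2025)]{miv} Liu, J., et al. (2025). The multiplicative instrumental variable model. Preprint.
\bibitem[Liu et al.(2026)]{mqiv} Liu, J., Park, C., Richardson, D., and Tchetgen Tchetgen, E. J. (2026). The multiplicative quasi-instrumental variable model. arXiv:2605.03911.
\bibitem[Newey(1994)]{newey} Newey, W. K. (1994). Kernel estimation of partial means and a general variance estimator. \emph{Econometric Theory} 10, 233--253.
\bibitem[Pan et al.(2024)]{pan} Pan, Z., Wang, Z., Zhang, J., and Zhou, Y. (2024). Marginal treatment effects in the absence of instrumental variables. arXiv:2401.17595.
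\bibitem[Robins(1994)]{robins} Robins, J. M. (1994). Correcting for non-compliance in randomized trials using structural nested mean models. \emph{Comm. Statist. Theory Methods} 23, 2379--2412.
\bibitem[Sauer et al.(1991)]{syc} Sauer, T., Yorke, J. A., and Casdagli, M. (1991). Embedology. \emph{J. Stat. Phys.} 65, 579--616.
\bibitem[Silva and Shimizu(2017)]{silva} Silva, R. and Shimizu, S. (2017). Learning instrumental variables with structural and non-Gaussianity assumptions. \emph{J. Mach. Learn. Res.} 18(120), 1--49.
\bibitem[Sun et al.(2023)]{sun} Sun, B., Liu, Z., and Tchetgen Tchetgen, E. J. (2023). Semiparametric efficient G-estimation with invalid instrumental variables. \emph{Biometrika} 110, 953--971.
\bibitem[Vytlacil and Yildiz(2007)]{vy} Vytlacil, E. and Yildiz, N. (2007). Dummy endogenous variables in weakly separable models. \emph{Econometrica} 75, 757--779.
\bibitem[Wang and Tchetgen Tchetgen(2018)]{wang} Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{J. R. Stat. Soc. B} 80, 531--550.
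\end{thebibliography}

\appendix
\section{Proof of the Identification Results}
When $Y$ takes $J$ values, we regard $\mu(z)$ as a vector in $\R^{2J}$. Let $\mc E$ be the subspace of vectors whose entries sum to zero within each treatment arm. It has dimension $2J-2$. By \eqref{eq:mu},
\begin{equation}\label{eq:pert}
\mu_\theta(z)=\mu_0(z)+D(z)\,\theta\{w(z)\},
\end{equation}
where $\theta\{w(z)\}\in\mc E$, and $D(z)$ multiplies the treated arm by $p(z)$ and the untreated arm by $1-p(z)$. The map $D(z)$ is a bijection of $\mc E$, and $p$ does not depend on $\theta$.

\subsection{Proof of Theorem~\ref{th:1}(1)}\label{ap:1}
If $w$ has dimension zero, there is nothing to prove, so assume otherwise. A \emph{rational slice} is an affine subspace of $\R^d$ defined over the rationals. Call a $C^1$ curve $z(t)$ in $\mc Z$ \emph{spurious} if $\dd w\,\dot z\ne0$ and $\dd p\,\dot z\ne0$ along it, and the laws $\mu_\theta\{z(t)\}$ lie in an affine space of dimension at most $r-1$.

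\medskip\noindent\textbf{Step 1.} \emph{For almost every $\theta$, no rational slice of dimension $k'+1$, with $0\le k'\le k$, contains a spurious curve.}

There are countably many such slices, so fix one and suppose that it contains a spurious curve. The laws on the curve span a linear space of dimension at most $r$, and $2J-r\ge k'+1$. Hence some $(k'+1)\times2J$ matrix $C$ with independent rows annihilates them.

This matrix maps $\mc E$ onto $\R^{k'+1}$. Otherwise a nonzero combination of its rows would vanish on $\mc E$. That combination would equal a constant $c_a$ on arm $a$, giving $c_1p+c_0(1-p)=0$ along the curve. Since $p$ is not constant there, $c_0=c_1=0$, a contradiction.

Put $\ell=2J(k+1)+1$. As $\dd w\,\dot z\ne0$, we can choose points $z_1,\dots,z_\ell$ on the curve with distinct values of $w$. Let $\xi_i$ be the unit tangent at $z_i$. Then
\begin{equation}\label{eq:inc}
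C\mu_\theta(z_i)=0,\qquad C\,\dd\mu_\theta(z_i)\,\xi_i=0,\qquad i=1,\dots,\ell.
\end{equation}

Let $\mc P$ be the set of all tuples $(C,z_1,\xi_1,\dots,z_\ell,\xi_\ell)$ with these properties:
\begin{itemize}
\item $C$ maps $\mc E$ onto $\R^{k'+1}$;
\item the $z_i$ lie in the slice and in $\mc Z$, and have distinct values of $w$;
\item each $\xi_i$ is a unit vector parallel to the slice, with $\dd w(z_i)\xi_i\ne0$.
\end{itemize}
This set does not depend on $\theta$, and it is a manifold of dimension $2J(k'+1)+\ell(2k'+1)$. The left sides of \eqref{eq:inc} define a $C^1$ map
\[
\Phi:\Theta\times\mc P\to\R^{\ell(2k'+2)}.
\]

At each point of $\mc P$, the map $\theta\mapsto\Phi$ is affine by \eqref{eq:pert}, and we claim that it is onto. Polynomials of degree at most $2\ell-1$ can take arbitrary values and gradients at distinct points $x_1,\dots,x_\ell$. To see this, multiply $\prod_{j\ne i}|x-x_j|^2$ by affine functions. So the vectors $\theta\{w(z_i)\}$ and $\dd\theta\{w(z_i)\}\,\dd w(z_i)\xi_i$ can be chosen freely in $\mc E$. Since $CD(z_i)$ maps $\mc E$ onto $\R^{k'+1}$, the former give the first expressions in \eqref{eq:inc} any values we like. The latter then do the same for the second expressions.

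By the implicit function theorem, $\Phi^{-1}(0)$ is empty or is a $C^1$ manifold of dimension
\[
\dim\Theta+2J(k'+1)+\ell(2k'+1)-\ell(2k'+2)=\dim\Theta+2J(k'+1)-\ell<\dim\Theta .
\]
Its projection to $\Theta$ is a $C^1$ image of a manifold of lower dimension, so it is a null set. This projection contains every $\theta$ for which the slice contains a spurious curve.

\medskip\noindent\textbf{Step 2.} Take $\theta$ outside the null set of Step 1. Let $w'$, of dimension $k'\le k$, be the index of an equivalent specification. The set of $z$ with $\ker\dd w'(z)\not\subseteq\ker\dd w(z)$ is open. Suppose that it is not empty.

By Assumption~\ref{a:4} for $w'$, it contains a point $z_0$ at which $\dd p$ does not vanish on $\ker\dd w'$. A vector space is not the union of two proper subspaces, so some $\xi_0\in\ker\dd w'(z_0)$ has $\dd w(z_0)\xi_0\ne0$ and $\dd p(z_0)\xi_0\ne0$. Let $L_0$ be spanned by $\xi_0$ and a complement of $\ker\dd w'(z_0)$. It has dimension $k'+1$, and the restriction of $\dd w'(z_0)$ to $L_0$ is onto, with kernel spanned by $\xi_0$.

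Choose a rational point $z_1$ near $z_0$ and a rational subspace $L$ near $L_0$. The restriction of $\dd w'(z_1)$ to $L$ is still onto, and its kernel is spanned by a vector near $\xi_0$. So the level set of $w'$ through $z_1$ meets the slice $z_1+L$, near $z_1$, in a $C^1$ curve with $\dd w\,\dot z\ne0$ and $\dd p\,\dot z\ne0$. By \eqref{eq:flat} for $w'$ this curve is spurious, which contradicts Step 1.

Finally let $r=2$. An equivalent specification computes its $\tau$ from \eqref{eq:tau} with some $\xi\in\ker\dd w'\subseteq\ker\dd w$. It therefore has the same $\tau$ as $S_\theta$ almost everywhere. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:1}(2) and (3)}
\begin{lemma}\label{le:1}
Let $Y$ take $J$ values and let $\mu(z_0)$ have positive entries. If an index $w'$ satisfies \eqref{eq:flat} and Assumption~\ref{a:4} near $z_0$, then a specification in $\mc M(k,r)$ with index $w'$ reproduces $\mu$ near $z_0$.
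\end{lemma}
\emph{Proof.} Let $U=(Y^0,Y^1)$ be independent of $Z$, with law
\[
\lambda(y_0,y_1)=\{\mu(z_0)(1,y_1)+\mu(z_0)(0,y_0)\}/J.
\]
Define
\[
T_z(y_0,y_1)=\frac{\mu(z)(1,y_1)-\mu(z)(0,y_0)+\mu(z_0)(0,y_0)}{J}-\frac{p(z)-p(z_0)}{J^2},
\]
and put $\pi(z,\cdot)=T_z/\lambda$. This lies in $(0,1)$ at $z_0$, and hence near $z_0$. Direct summation gives $\sum_{y_0}T_z=\mu(z)(1,y_1)$ and $\sum_{y_1}(\lambda-T_z)=\mu(z)(0,y_0)$, so $\mu$ is reproduced. Since $\pi(z,\cdot)$ is an affine function of $\mu(z)$, \eqref{eq:flat} implies Assumption~\ref{a:3}. Assumptions~\ref{a:1} and \ref{a:2} are immediate. \hfill$\square$

\medskip
Put $\kappa=\min(k,2J-2)$. We first show that $\dd\mu_\theta(z)$ has rank at least $\kappa+1$ for almost every $\theta$ and almost every $z$.

Fix $z$ at which relevance holds. Choose $\xi_0$ with $\dd p\,\xi_0\ne0$, and choose $\xi_1,\dots,\xi_\kappa\in\ker\dd p$ with the $\dd w\,\xi_j$ linearly independent. By \eqref{eq:pert}, $(\dd\mu_\theta\,\xi_j)_{j\ge1}$ is an affine function of $\theta$ onto $\mc E^\kappa$. These vectors are therefore linearly independent for almost every $\theta$. Also $\dd\mu_\theta\,\xi_0\notin\mc E$. The claim follows from Fubini's theorem.

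For part (2), let $\dd\mu_\theta(z_0)$ have rank at least $\kappa+1$ and let $\dd p(z_0)\xi\ne0$. Choose a linear map $C:\R^{2J}\to\R^\kappa$ such that $C\,\dd\mu_\theta(z_0)$ is onto and annihilates $\xi$. Then $w'=C\mu_\theta$ is an index near $z_0$. It has $\xi$ as a valid direction at $z_0$, and it satisfies Assumption~\ref{a:4} near $z_0$. On its level sets the laws lie in affine spaces of dimension $2J-1-\kappa$. This is at most $r-1$, because $k+r\ge2J$ and $r\ge2$. Now apply Lemma~\ref{le:1}.

For part (3) we have $\kappa=2J-2$. Work on the open set of full measure where $\dd\mu_\theta$ has rank $2J-1$. Define the probability vectors
\[
G_1(z)=\mu_\theta(z)(1,\cdot)/p(z),\qquad F(z)=\mu_\theta(z)(0,\cdot)+p(z)\,G,
\]
and let $w'$ consist of the first $J-1$ entries of each. The passage from $\mu_\theta$ to $(w',p)$ has a smooth inverse, so $(w',p)$ has rank $2J-1$. Thus $w'$ is an index of dimension at most $k$ that satisfies Assumption~\ref{a:4}.

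Given $w'$, draw $U=Y^0$ from $F$ and, independently, $Y^1$ from $G_1$. Put
\[
\pi(z,u)=p(z)\,G(u)/F(z)(u).
\]
This lies in $(0,1)$ and is multiplicative, since $F$ is a function of $w'$. By \eqref{eq:mu}, the treated arm is $pG_1$ and the untreated arm is $F-pG$, so $\mu_\theta$ is reproduced. The law of $Y^0$ given $A=1$ and $Z$ is $G$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:2}}
\textbf{(1)} Suppose that two equivalent specifications have indices $w,w'$ whose kernels differ at some point. Both indices are scalar, since an index of dimension zero would confine all the laws to a linear space of dimension $r$. So $w$ and $w'$ are the first two coordinates of a chart $z=(c,c',\zeta)$ on an open box.

Let $S_c$ be the linear span of the laws over the points of the box with first coordinate $c$. Define $S'_{c'}$ in the same way for the second coordinate. By \eqref{eq:flat}, each of these spaces has dimension at most $r$.

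Choose $c_0$ to maximize $\dim S_c$, and choose points $(c'_j,\zeta_j)$ such that the laws $\mu(c_0,c'_j,\zeta_j)$ form a basis of $S_{c_0}$. By continuity, the laws $\mu(c,c'_j,\zeta_j)$ remain independent for $c$ near $c_0$. By maximality they form a basis of $S_c$. Hence $S_c\subseteq\sum_jS'_{c'_j}$ for all $c$ near $c_0$. The laws on an open set therefore span at most $r^2$ dimensions, a contradiction.

\medskip\noindent\textbf{(2)} Suppose again that the kernels differ somewhere. An index of dimension zero would put the laws on a line, so both indices are scalar. By the argument for (1), we can shrink the box so that its laws span a space $S$ of dimension at most four. If $\dim S\le3$, they lie in a plane. So let $\dim S=4$, and define $S_c$ and $S'_{c'}$ for the smaller box.

By Assumption~\ref{a:4} there are three points $(c_0,c'_j,\zeta_j)$ with distinct values of $p$. Quadratic forms on $S$ make up a space of dimension ten, and vanishing on a subspace of dimension at most two imposes at most three linear conditions. So some nonzero form vanishes on $S'_{c'_1}$, $S'_{c'_2}$ and $S'_{c'_3}$.

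For $c$ near $c_0$, the three laws $\mu(c,c'_j,\zeta_j)$ are distinct, and hence pairwise non-proportional. They are zeros of the form in the space $S_c$, which has dimension two. A quadratic form in two variables with three such zeros vanishes identically. Thus the laws on an open set lie on a quadric in the three-dimensional affine space of elements of $S$ with total mass one, a contradiction.

\medskip\noindent\textbf{(3)} Let $z$ be a point of the dense set, and let $\xi\ne0$ be a valid direction at $z$ of any specification that generates $\mu$. Take a smooth curve $z(t)$ in the level set, with $z(0)=z$ and $\dot z(0)=\xi$. By \eqref{eq:flat}, the derivatives of $\mu\{z(t)\}$ of orders $0,\dots,r$ at $t=0$ lie in a space of dimension at most $r$. They therefore satisfy a nontrivial linear relation. Its highest order $j$ is at least one, because $\mu(z)\ne0$.

By the chain rule, this is a relation among the $\partial^\gamma\mu(z)$ whose top-degree part is a nonzero multiple of $(\xi^\top x)^j$. That relation is unique up to scale, so it determines $\xi$ up to scale. All specifications thus have the same kernel on a dense set, and by continuity everywhere.

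\medskip\noindent\textbf{(4)} Under multiplicative selection, \eqref{eq:mu} gives
\[
E\{f(Y)\mid A=1,Z=z\}=\frac{E\{h(U,W)f(Y^1)\mid W=w(z)\}}{E\{h(U,W)\mid W=w(z)\}},
\]
which is constant on the level sets of $w$. The kernel of its derivative therefore contains $\ker\dd w(z)$. That kernel has dimension $d-k$, and $\dim\ker\dd w(z)\ge d-k$, so the two coincide. When $d=2$, taking $\xi$ orthogonal to $\nabla e_1$ in \eqref{eq:tau} gives \eqref{eq:jac}. \hfill$\square$

\section{Proof of Asymptotic Normality}
Fix a training sample, and put $\Delta=\hat m-m$, $\epsilon_0=\sup_{K_1}|\Delta|$ and $\epsilon_1=\sup_{K_1}|\dd\Delta|$. We use the standard uniform rates for kernel estimators \citep{newey}. For bounded $V$, a kernel as in the theorem and $j=0,1$, the $j$th derivatives of the kernel estimators of $mf_Z$ and $f_Z$ have error
\[
O_P\big[h_n^{s-j}+\{\log n/(nh_n^{d+2j})\}^{1/2}\big]
\]
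uniformly on $K_1$. The same rates hold for $\epsilon_j$, since $f_Z$ is bounded below on $K_1$. The choice of bandwidth then gives
\begin{equation}\label{eq:rates}
h_n^s=o(n^{-1/2}),\qquad \epsilon_0+\epsilon_1=o_P(1),\qquad \epsilon_0(\epsilon_0+\epsilon_1)^{1/2}=o_P(n^{-1/2}).
\end{equation}
All bounds below are uniform in $z\in K$ and $|t|\le\eta$, and hold with probability tending to one. We abbreviate $\beta\{w(z)\}$ to $\beta$.

\medskip\noindent\textbf{Step 1: Geometry.} By relevance, $(w,p)$ is a local diffeomorphism at each point of $K_1$. It is one-to-one there, because $m$ is one-to-one and is a function of $(w,p)$. Hence $z_t$ is a $C^1$ function of $(z,t)$, the map $z\mapsto z_t$ is one-to-one with nonvanishing Jacobian, and the points $z_t$ stay a fixed distance from the boundary of $K_1$.

In the coordinates $(w,p)$, the range of $\dd m$ is spanned by $(1,\beta)$ and the columns of $\iota(\dd\alpha+p\,\dd\beta)$. By Assumption~\ref{a:6}(b), $m$ is an immersion. Being also one-to-one on a compact set, it satisfies $|m(x)-m(x')|\gtrsim|x-x'|$ on $K_1$.

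Suppose that $v^\top I(z)v=0$. Then $\Pi(z_t)\iota v=0$ for all $t\neq0$, so $v$ lies in the range of $\dd\alpha+\lambda\,\dd\beta$ for two distinct values of $\lambda$. By Assumption~\ref{a:6}(b) these ranges meet only at zero. So $I(z)$ is positive definite, and by compactness uniformly so. The change of variables $z\mapsto z_t$ on the right side of \eqref{eq:H} now yields a bounded function $H$ supported in $K_1$.

\medskip\noindent\textbf{Step 2: Consistency.} Define $Q_z$ like $\hat Q_z$, with $m$ in place of $\hat m$. Then $|\hat Q_z^{1/2}(b)-Q_z^{1/2}(b)|\lesssim\epsilon_0$ for all $b$. The function $Q_z(b)$ is continuous on $K\times\mc B$, and by Assumption~\ref{a:6}(a) it vanishes only at $b=\beta$. By compactness, $\hat v=\hat b(z)-\beta$ tends to zero in probability, uniformly in $z$.

\medskip\noindent\textbf{Step 3: Linearization.} Let $b=\beta+v$ with $v$ small, and put $\rho=|v|+\epsilon_0$. Since $m(z_t)=m(z)+t(1,\beta)$,
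\[
\hat m(z)+t(1,b)=\hat m(z_t)+\chi,\qquad \chi=t\,\iota v+\Delta(z)-\Delta(z_t),\qquad|\chi|\lesssim\rho.
\]
Let $x\in K_1$ minimize the distance from $\hat m(x)$ to this point. Then $|\hat m(x)-\hat m(z_t)|\le2|\chi|$, so $|x-z_t|\lesssim\rho$ by Step 1. For every $x$ within $O(\rho)$ of $z_t$,
\[
\hat m(x)-\hat m(z_t)=\dd m(z_t)(x-z_t)+O\{\rho(\rho+\epsilon_1)\}.
\]
The distance is therefore at least $|\Pi(z_t)\chi|-O\{\rho(\rho+\epsilon_1)\}$. Choosing $x$ so that $\dd m(z_t)(x-z_t)=\chi-\Pi(z_t)\chi$ gives the matching upper bound.

Write $\|\cdot\|$ for the norm of $L^2[-\eta,\eta]$, and define
\[
(\mc Lv)(t)=t\,\Pi(z_t)\iota v,\qquad N(t)=\Pi(z_t)\{\Delta(z_t)-\Delta(z)\}.
\]
We have shown that
\begin{equation}\label{eq:Q}
\hat Q_z^{1/2}(\beta+v)=\|\mc Lv-N\|+O\{\rho(\rho+\epsilon_1)\},
\end{equation}
where $\|N\|\lesssim\epsilon_0$ and $\|\mc Lv\|^2=v^\top I(z)v\gtrsim|v|^2$.

Comparing $\hat v$ with $v=0$ in \eqref{eq:Q}, and using Step 2, gives $|\hat v|\lesssim\epsilon_0$. The minimizer of $\|\mc Lv-N\|$ is
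\[
v^*=I(z)^{-1}\int_{-\eta}^\eta t\,\iota^\top\Pi(z_t)\{\Delta(z_t)-\Delta(z)\}\,\dd t=O(\epsilon_0),
\]
so $\beta+v^*\in\mc B$. Comparing $\hat v$ with $v^*$ in \eqref{eq:Q} gives
\[
\|\mc L\hat v-N\|\le\|\mc Lv^*-N\|+O\{\epsilon_0(\epsilon_0+\epsilon_1)\}.
\]
Both norms are $O(\epsilon_0)$, so by Pythagoras' theorem
\[
\|\mc L(\hat v-v^*)\|^2=\|\mc L\hat v-N\|^2-\|\mc Lv^*-N\|^2\lesssim\epsilon_0^2(\epsilon_0+\epsilon_1).
\]
With \eqref{eq:rates}, this yields
\begin{equation}\label{eq:lin}
\hat\tau(z)-\tau(z)=\int_{-\eta}^\eta\Lambda(z,t)^\top\{\Delta(z_t)-\Delta(z)\}\,\dd t+o_P(n^{-1/2}).
\end{equation}

\medskip\noindent\textbf{Step 4: Averaging.} Condition on the training sample. Since $\sup_K|\hat\tau-\tau|=o_P(1)$, Chebyshev's inequality shows that the held-out average of $\omega A(\hat\tau-\tau)$ differs from its mean by $o_P(n^{-1/2})$. By \eqref{eq:lin} and \eqref{eq:H}, that mean is
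\[
\int H^\top\Delta\,f_Z\,\dd z+o_P(n^{-1/2}).
\]

Let $\hat f_Z$ be the kernel density estimator and $\mc K_n$ the rescaled kernel. The uniform rates give $\Delta f_Z=\Delta\hat f_Z+o_P(n^{-1/2})$ on $K_1$. So, up to $o_P(n^{-1/2})$, the integral is the training average of
\[
\int H(z)^\top\{V_i-m(z)\}\,\mc K_n(z-Z_i)\,\dd z .
\]
The difference between this variable and $H(Z_i)^\top\{V_i-m(Z_i)\}$ has mean $O(h_n^s)$, because the kernel has order $s$. Its second moment tends to zero, because the kernel-smoothed versions of $H$ and $H^\top m$ converge to these functions in $L^2$. Hence the integral equals the training average of $H(Z_i)^\top\{V_i-m(Z_i)\}$, plus $o_P(n^{-1/2})$.

The folds have equal size, so the training averages themselves average to the full-sample mean. Therefore
\[
\frac1n\sum_i\omega(Z_i)A_i\{\hat\tau(Z_i)-\psi\}
=\frac1n\sum_i\Big[\omega(Z_i)A_i\{\tau(Z_i)-\psi\}+H(Z_i)^\top\{V_i-m(Z_i)\}\Big]+o_P(n^{-1/2}).
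\]
The summands on the right are bounded and have mean zero. Dividing by $n^{-1}\sum_i\omega(Z_i)A_i$ and applying the central limit theorem proves Theorem~\ref{th:3}. \hfill$\square$

\end{document}
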